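\documentclass[onecolumn, 11pt]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LCS}{\mathrm{LCS}}

\begin{document}

\title{Approaching the Half-Singleton Bound Requires Exponential Field Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large a field must be for a linear code to come within $\varepsilon$ of the half-Singleton bound for insertion and deletion (insdel) errors. Verma, Hollanti and Tajeddine recently showed that algebraic geometry codes achieve this over fields of size $2^{O(1/\varepsilon)}$, whereas the half-Plotkin bound forces only size $\Omega(1/\varepsilon)$. We prove that size $2^{\Omega(1/\varepsilon)}$ is necessary for every long linear code, at every fixed rate in $(0,1/2)$ and in every characteristic. This answers a question of Con, Guo, Li and Zhang. Codes of such a rate that meet the bound exactly need fields of size $2^{\Omega(n^{1/3})}$. We also show that algebraic geometry codes with random column multipliers correct a $\delta$-fraction of errors with gap $\varepsilon$ over fields of size $2^{(2H_2(\delta)+o(1))/\varepsilon}$, which lowers the constant in the exponent of Verma et al.\ from $16$ to at most $2$. The optimal field size is therefore $2^{\Theta(1/\varepsilon)}$, and algebraic geometry codes attain it.
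\end{abstract}

\section{Introduction}
An insertion or a deletion shifts every later symbol of a word, so the receiver no longer knows which coordinate it is reading. Codes for such \emph{insdel} errors go back to Levenshtein \cite{Lev}. Over large constant alphabets, Haeupler and Shahrasbi \cite{HS} constructed codes that correct a $\delta$-fraction of insdel errors at rates arbitrarily close to $1-\delta$.

Linear codes can reach only half of this rate. Abdel-Ghaffar, Ferreira and Cheng \cite{AFC} proved that a linear code correcting one deletion has rate at most $1/2$. Cheng, Guruswami, Haeupler and Li \cite{CGHL} extended this to the \emph{half-Singleton bound}: an $[n,k]$ linear code corrects at most $n-2k+1$ insdel errors. We say that a code has \emph{gap} $\varepsilon$ if it corrects $(1-\varepsilon)n-2k+1$ errors. Random linear codes over $\F_q$ correct a $\delta$-fraction of errors at rate
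\begin{equation}\label{eq:random}
\frac{1-\delta}{2}-\frac{H_2(\delta)}{\log q},
\end{equation}
where $H_2$ is the binary entropy function \cite{CGHL}. They therefore have gap $\varepsilon$ when $q=2^{O(1/\varepsilon)}$. This paper asks whether any linear code can do substantially better.

\subsection{Reed--Solomon and algebraic geometry codes}
Con, Shpilka and Tamo \cite{CST} showed that Reed--Solomon (RS) codes meet the half-Singleton bound exactly over fields of size $2^{O(n)}$. Con, Guo, Li and Zhang \cite{CGLZ} obtained gap $\varepsilon$ with random RS codes over fields of size $n+2^{\mathrm{poly}(1/\varepsilon)}k$. Verma, Hollanti and Tajeddine \cite{VHT} reduced this to $n+2^{4/\varepsilon}k$ and extended the analysis to general evaluation codes. Their main result is that randomly punctured algebraic geometry (AG) codes of rate $R$ have gap $\varepsilon$ over square fields with
$$\sqrt q\geq 1+\max\{4/R,\,8/\varepsilon\}\,(1+2^{8/\varepsilon}),$$
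so in particular $q>2^{16/\varepsilon}$. According to \cite{VHT2}, constant field size for AG codes was also obtained in a second 2026 paper, which we have not seen.

There was reason to hope for much smaller fields. In the Hamming metric, random codes need $q=2^{\Omega(1/\varepsilon)}$ to come within $\varepsilon$ of the Singleton bound, but AG codes need only $q=O(1/\varepsilon^2)$ \cite{TVZ}. For insdel errors, the \emph{half-Plotkin bound} $R\le\frac12(1-\frac{q}{q-1}\delta)+o(1)$ of \cite{CGHL} gives just $q=\Omega(1/\varepsilon)$. Other lower bounds concern special settings: two-dimensional RS codes meeting the bound \cite{CST}, channels that also permute the coordinates \cite{ZSZG}, and common subsequences of length $\Omega(n/\sqrt q)$ in projective codes \cite{LTZ}. The first open question in \cite{CGLZ} asks for a lower bound on the field size of general linear codes that meet or approach the half-Singleton bound.

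\subsection{Our results}
We show that the exponential dependence on $1/\varepsilon$ cannot be avoided. Let $C$ be any linear $[n,k]_q$ code and put $\kappa=\min\{k,n-2k\}$. If $\kappa\ge(10^6\log q)^3$, then two distinct codewords of $C$ have a common subsequence of length greater than
$$2k+\frac{\kappa}{10^6\log q}$$
(Theorem \ref{thm:main}). Consequently, over every finite field, linear codes correcting a $\delta$-fraction of insdel errors have rate
$$R\le\frac{1-\delta}{2}-\frac{\delta(1-\delta)}{10^7\log q}+o(1).$$
For fixed $\delta$ this matches \eqref{eq:random} up to a constant factor in the second term. It also shows that the half-Plotkin bound cannot be approached over a large fixed field, a possibility raised in \cite{VHT}. At any fixed rate in $(0,1/2)$, a code that meets the half-Singleton bound exactly must have $q\geq 2^{\Omega(n^{1/3})}$. We know of no earlier superpolynomial bound for this problem. We have not optimized the constants.

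We complement the lower bound by sharpening the result of \cite{VHT}. Instead of puncturing an AG code at random, we keep its evaluation points in any fixed order and multiply each coordinate by a random nonzero scalar. The result is again an AG code. Over large square fields it attains the rate \eqref{eq:random} up to $o(1/\log q)$, so gap $\varepsilon$ is reached with
$$q=2^{(2H_2(\delta)+o(1))/\varepsilon}\le 2^{(2+o(1))/\varepsilon}.$$
Over every finite field, including prime fields, and for every large length, AG codes reach gap $O(1/\log q)$ (Corollary \ref{cor:AG}). Column multipliers were used against deletions in \cite{TS}, and one step of our analysis is the fresh-variable argument of \cite{VHT}.

The lower bound is the main contribution, and its idea is as follows. We look for a long common subsequence of $c$ and $c+u$, where $u$ is a fixed codeword with nearly $k$ zeros. The zeros provide nearly $k$ matched symbols. Each further match is an affine equation in $c$, so linear algebra provides about $k$ more. To go beyond $2k$, we use the fact that two adjacent coordinates can be matched in two ways, which give the \emph{same} linear form in $c$ with different right-hand sides. This yields $\Omega(n)$ bits of freedom without changing the matrix of the system, enough to satisfy $\Omega(n/\log q)$ surplus equations.

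The difficulty is that, in a structured code, these choices might move the right-hand side only within a small additive subgroup. We treat them as noise and follow the entropy of the noisy system. Unless certain surplus equations are already close to uniformly distributed, we can raise the entropy by changing the alignment on one block, without changing the expected number of equations. The entropy is bounded, so this process stops, and a coupling argument then produces a solution.

Exponential field size is also known to be necessary for list decoding near the generalized Singleton bound \cite{AGL}, where the proof is a pigeonhole argument. Our use of entropy borrows instead from channel polarization \cite{Ari}, the area theorem for iterative decoding \cite{MMU}, and entropic sumset inequalities \cite{Tao}. The coupling is Marton's \cite{Mar}.

\section{Notation and preliminaries}
Logarithms and entropies are in base $2$, and all random variables take finitely many values. We write $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$. The restriction of a word $c$ or a code $C$ to a set $S$ of coordinates is denoted by $c_S$ or $C_S$.

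\subsection{Preliminaries on insertion/deletion errors}
Let $\LCS(c,c')$ be the length of a longest common subsequence of $c$ and $c'$, and let $\LCS(C)$ be its maximum over distinct $c,c'\in C$. A code of length $n$ corrects $e$ insdel errors if and only if $\LCS(C)\le n-e-1$; see, for example, \cite{VHT}.

\begin{definition}[Matches]
Let $c,u\in\F_q^n$. A pair $(i,j)$ is a \emph{match} if $c_i=(c+u)_j$, that is, if $c_i-c_j=u_j$. A family of matches is \emph{increasing} if it can be listed so that both entries strictly increase.
\end{definition}

An increasing family of $\ell$ matches shows that $\LCS(c,c+u)\ge\ell$. Increasing families that lie in disjoint intervals combine into one increasing family. For $S=\{i_1<\dots<i_r\}$, let $\Phi_S(u)\in\F_q^S$ have entry $0$ at $i_1$ and entry $-(u_{i_2}+\dots+u_{i_a})$ at $i_a$ for $a\geq2$. The map $\Phi_S$ is linear. The next lemma is immediate from the definitions. Its second item is the shift used to prove the half-Singleton bound \cite{AFC,CGHL}.

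\begin{lemma}\label{lem:matches}
Let $c,u\in\F_q^n$.
\begin{enumerate}
\item If $u_i=0$, then $(i,i)$ is a match.
\item If $c_S=\Phi_S(u)$, then the pairs $(i_a,i_{a+1})$ form an increasing family of $|S|-1$ matches.
\item Suppose that $c_i-c_{i+1}+\beta(u_i+u_{i+1})=u_{i+1}$. If $\beta=0$, then $(i,i+1)$ is a match. If $\beta=1$, then $(i+1,i)$ is a match.
\end{enumerate}
\end{lemma}

\subsection{Probabilistic preliminaries}
For a random variable $Z\in\F_q$, let $\Delta(Z)$ be the total variation distance between its law and the uniform law. Let $\Delta(Z\mid W)$ be the average over $w$ of this distance for the law of $Z$ given $W=w$. By convexity, replacing $W$ by a function of $W$ cannot increase $\Delta(Z\mid W)$.

\begin{definition}
A list $d_0,\dots,d_{L-1}\in\F_q$ is \emph{spread} if $\mathrm{Re}\sum_a\psi(d_a)\le L/2$ for every nontrivial additive character $\psi$ of $\F_q$.
\end{definition}

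Adding a random step from a spread list raises the entropy of any variable that is far from uniform.

\begin{lemma}\label{lem:step}
Let $d_0,\dots,d_{L-1}$ be spread, and let $\beta\in\{0,1\}$ be uniform and independent of $(Z,W)$. Then
$$\frac1L\sum_a H(Z+\beta d_a\mid W)\ \ge\ H(Z\mid W)+\frac12\Delta(Z\mid W)^2.$$
\end{lemma}
\begin{proof}
By Jensen's inequality we may assume that $W$ is constant. Put $f(y)=\sqrt{\Pr[Z=y]}$. The standard inequality $H_2(x)\le2\sqrt{x(1-x)}$ gives, for each $d\in\F_q$,
$$H(Z+\beta d)-H(Z)=1-H(\beta\mid Z+\beta d)\ge1-\sum_y f(y)f(y-d).$$
Let $\hat f$ be the unitary Fourier transform of $f$, and let $\rho=q^{-1/2}\sum_yf(y)$ be its value at the trivial character. The last sum equals $\sum_\psi|\hat f(\psi)|^2\,\mathrm{Re}\,\psi(d)$, and $\sum_\psi|\hat f(\psi)|^2=1$. Its average over the list is therefore at most $\rho^2+\frac12(1-\rho^2)$, so the average gain in entropy is at least $\frac12(1-\rho^2)$. Finally, by Cauchy--Schwarz,
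$$\Delta(Z)=\frac12\sum_y|f(y)-q^{-1/2}|\,(f(y)+q^{-1/2})\le\frac12\sqrt{(2-2\rho)(2+2\rho)}=\sqrt{1-\rho^2}.\qedhere$$
\end{proof}

The following form of Marton's coupling \cite{Mar} turns near-uniformity into solvability.

\begin{lemma}\label{lem:coupling}
Let $Y^1,Y^2$ be random vectors in $\F_q^N$, let $\tau\in\F_q^N$, and put
$$\eta_i=\Delta(Y^1_i\mid Y^1_{<i})+\Delta(Y^2_i\mid Y^2_{<i}).$$
There are $y^1,y^2$ in the supports of $Y^1,Y^2$ such that $y^1_i+y^2_i=\tau_i$ for all but at most $\sum_i\eta_i$ indices, and for every index with $\eta_i=0$.
\end{lemma}
\begin{proof}
Generate the two vectors jointly, one coordinate at a time. At step $i$, given the two prefixes, couple the conditional laws of $Y^1_i$ and $\tau_i-Y^2_i$ optimally. Each vector then has its correct law, and the triangle inequality through the uniform law gives $\Pr[Y^1_i+Y^2_i\ne\tau_i]\le\eta_i$. Choose an outcome of positive probability in which the number of failures is at most its mean.
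\end{proof}

\subsection{Algebraic preliminaries}\label{sec:AGprelim}
We refer to \cite{Sti} for the facts in this paragraph. Let $P_1,\dots,P_n$ be distinct rational points on a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$. Let $G$ be a divisor of degree $k+g-1<n$ whose support avoids these points; such divisors exist by weak approximation. The AG code
$$C_{\mathcal L(G)}=\{(f(P_1),\dots,f(P_n))\mid f\in\mathcal L(G)\}$$
has dimension at least $k$, and its nonzero codewords have fewer than $k+g$ zeros. For a code $C$ and $v\in(\F_q^*)^n$, write $v*C=\{(v_1c_1,\dots,v_nc_n)\mid c\in C\}$. Weak approximation gives a function $\varphi$ with $\varphi(P_i)=v_i$ for all $i$. Hence $v*C_{\mathcal L(G)}=C_{\mathcal L(G-(\varphi))}$ is again an AG code.

We use two families of curves. For $q=p^2$ with $p$ a prime power, the $i$th curve of the Garcia--Stichtenoth tower has genus at most $p^i$ and at least $(p-1)p^i$ rational points \cite{GS}. For general $q$, Elkies et al.\ \cite{EHKPWZ} proved that there is an absolute constant $\gamma>0$ such that, for every $q$ and $g$, some curve of genus $g$ over $\F_q$ has at least $\gamma g\log q$ rational points.

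\section{A lower bound for all linear codes}
Let $C$ be a linear $[n,k]_q$ code with $\kappa=\min\{k,n-2k\}\ge(10^6\log q)^3$. Set
$$L=\lfloor10^6\log q\rfloor,\qquad t=\lfloor\kappa/L\rfloor,\qquad K=k+t+3.$$
Then $L\ge9\cdot10^5\log q$, $t\ge L^2$, $tL\le\kappa$ and $2K\le n$. Until the end of the proof of Theorem \ref{thm:main} we assume, for a contradiction, that
\begin{equation}\label{eq:assume}
\LCS(C)\le2k+t.
\end{equation}
We first show that this makes $C$ nearly MDS on two long intervals.

\begin{lemma}\label{lem:nearMDS}
A nonzero codeword has fewer than $K$ zeros in $[1,n-K]$, and fewer than $K$ zeros in $[K+1,n]$. Every set $S$ contained in one of these intervals satisfies $\dim C_S\ge\min\{|S|,k\}-t-3$.
\end{lemma}
\begin{proof}
Let $k_1$ and $k_2$ be the dimensions of the restrictions of $C$ to its first $K$ and last $K$ coordinates. We claim that $k_1=k_2=k$. Reversing all words preserves $\LCS(C)$, so we may assume $k_1\le k_2$. Suppose that $k_1<k$, and choose a set $S$ of $k-1$ of the last $K$ coordinates with $\dim C_S\ge k_1$. The codewords $u$ vanishing on $[K]$ form a space of dimension $k-k_1$. The requirement $\Phi_S(u)\in C_S$ imposes at most $k-1-k_1$ linear conditions, so some nonzero $u$ in this space satisfies it. Take $c\in C$ with $c_S=\Phi_S(u)$. Lemma \ref{lem:matches} gives $\LCS(c,c+u)\ge K+k-2>2k+t$, contrary to \eqref{eq:assume}. This proves the claim.

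Now suppose that a nonzero $u\in C$ has $K$ zeros in $[1,n-K]$. Choose an information set $S$ among the last $K$ coordinates, and $c\in C$ with $c_S=\Phi_S(u)$. Then $\LCS(c,c+u)\ge K+k-1$, again contrary to \eqref{eq:assume}. The other interval follows by reversal.

Thus any $K$ coordinates in either interval have rank $k$. If $|S|<K$, enlarging $S$ to $K$ coordinates gives $\dim C_S\ge k-(K-|S|)=|S|-t-3$.
\end{proof}

\begin{definition}[Blocks]
A \emph{block} is an interval of $4L$ coordinates, cut into $2L$ pairs of adjacent coordinates. The values of a word $x$ on these pairs are denoted, from left to right, by
$$x^-_0,\dots,x^-_{L-1},\ x^+_0,\dots,x^+_{L-1}\in\F_q^2,$$
with subscripts read modulo $L$. We put $\partial(y,y')=y-y'$. The \emph{steps} of a word $u$ in the block are $d_0,\dots,d_{L-1}$, where $d_a$ is the sum of the two entries of $u^+_a$.
\end{definition}

\begin{lemma}\label{lem:u}
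There are a nonzero $u\in C$ vanishing on $[k-16t]$, and $B=\lceil t/10\rceil$ disjoint blocks inside $[K+1,n-K]$, such that the steps of $u$ in each of these blocks are spread.
\end{lemma}
\begin{proof}
Since $n-2K\ge tL-2t-6\geq\frac45tL$, we can fix $\lfloor t/5\rfloor$ disjoint blocks in $[K+1,n-K]$. Let $C'$ be the subcode vanishing on $[k-16t]$, so that $\dim C'\ge16t$. By Lemma \ref{lem:nearMDS}, a word of $C'$ is determined by any $17t+3$ coordinates in the blocks.

Call a block \emph{degenerate} if its $L$ steps, viewed as linear forms on $C'$, have rank less than $3L/4$. The restriction of $C'$ to such a block has dimension less than $15L/4$. If there were $j=\lceil(17t+3)/(4L)\rceil$ degenerate blocks, then
$$16t\le\dim C'\le\tfrac{15}{4}Lj\le\tfrac{15}{16}(17t+3+4L)<16t,$$
where the last inequality uses $t\ge L^2$. Hence fewer than $j\le t/100$ blocks are degenerate.

Choose $u\in C'$ uniformly. In a nondegenerate block, a fixed set of at least $3L/4$ steps are independent and uniform. For a nontrivial character $\psi$, Hoeffding's inequality shows that these steps contribute more than $L/4$ to $\mathrm{Re}\sum_a\psi(d_a)$ with probability at most $e^{-L/32}$. The other steps contribute at most $L/4$. So the steps are spread with probability at least $1-qe^{-L/32}\ge0.9$. The expected number of blocks with spread steps is at least $0.9(t/5-1-t/100)\ge B$. Any $u$ attaining this number is nonzero, because the zero list is not spread.
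\end{proof}

We fix this $u$ and these $B$ blocks. Each block will carry a random list of linear forms, drawn in one of two ways.

\begin{definition}[Labels and observations]\label{def:labels}
A \emph{plain} block is \emph{open} with probability $1/4$. It then carries its $4L$ coordinates as forms, and otherwise it carries no forms.

A \emph{mixed} block receives a shift $\sigma\in[0,L-1]$, a color in $\{1,2\}$ and a type in $\{1,2,3,4\}$, all uniform and independent. According to its type, it carries the following forms in a word $x$:
\begin{enumerate}
\item both entries of $x^-_a-x^+_{a+\sigma}$, for $0\le a<L-\sigma$;
\item both entries of $x^-_a-x^+_{a+\sigma}$, for $L-\sigma\le a<L$;
\item the differences $\partial x^+_a$, for all $a$;
\item the first entry of $x^+_a$, for all $a$.
\end{enumerate}
The outcome of these random choices is the \emph{label} of the block. The \emph{clean observation} of $x$ on the block is the list of values of its forms. For $\chi\in\{1,2\}$, the \emph{$\chi$-observation} is the same list, except on a block of type 3 and color $\chi$. There $\partial x^+_a$ is replaced by $\partial x^+_a+\beta_ad_a$, where the $\beta_a\in\{0,1\}$ are independent and uniform.
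\end{definition}

Both kinds of block carry $L$ forms on average. For fixed $\sigma$, the forms of the four types together are a basis of the linear forms on the block. Types 1 and 2 are kept apart so that each corresponds to an increasing family of pairs.

The next lemma is the heart of the proof. Mixing a block never loses entropy, and it gains entropy unless the differences in the left half of the block are already nearly uniform.

\begin{lemma}\label{lem:local}
Let $X$ be a random word on one block, and let $W$ be any random variable. Suppose that the label and the bits $\beta_a$ are independent of $(X,W)$. Conditionally on $W$ and the label, let $h_{\mathrm{plain}}$ be the entropy of the observation of $X$ when the block is plain. Let $h_{\mathrm{clean}}$ and $h_{\mathrm{mixed}}$ be the corresponding entropies of the clean observation and the $1$-observation when it is mixed. Put $U_a=\partial X^-_a$. Then
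$$h_{\mathrm{clean}}\ge h_{\mathrm{plain}}\qquad\text{and}\qquad h_{\mathrm{mixed}}\ge h_{\mathrm{plain}}+\frac1{16}\sum_{a=0}^{L-1}\Delta(U_a\mid W,U_{<a})^2.$$
\end{lemma}
\begin{proof}
Write $H_W$ and $I_W$ for entropy and mutual information conditional on $W$. We have $h_{\mathrm{plain}}=\frac14H_W(X)$. Fix $\sigma$ and put
$$T_a=X^-_a-X^+_{a+\sigma},\qquad V_a=\partial X^+_{a+\sigma},\qquad \xi_a=\beta_{a+\sigma}d_{a+\sigma}.$$
Let $Q$ be the list of values of the forms of type 4. Types 1 and 2 together give $T$, and $(T,V,Q)$ is an invertible function of $X$. By subadditivity, the entropies of the four clean observations sum to at least $H_W(X)$. This proves the first inequality.

If the color is $2$, the same bound applies to the four $1$-observations. If the color is $1$, their entropies sum to at least $H_W(T,V+\xi,Q)$. Since $\xi$ is independent of $(X,W)$,
$$H_W(T,V+\xi,Q)=H_W(X)+I_W(\xi;\,T,V+\xi,Q).$$
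Now $U_a+\xi_a=\partial T_a+(V_a+\xi_a)$, so $U+\xi$ is a function of $(T,V+\xi)$. By data processing, the mutual information above is at least
$$I_W(\xi;\,U+\xi)=H_W(U+\xi)-H_W(U).$$
The entries of $\xi$ are independent, so the chain rule gives
$$H_W(U+\xi)\ge\sum_aH_W(U_a+\xi_a\mid U_{<a},\xi_{<a})=\sum_aH_W(U_a+\xi_a\mid U_{<a}).$$
Averaging over the color and the shift, we obtain
$$4h_{\mathrm{mixed}}\ge H_W(X)+\frac12\sum_a\E_\sigma\big[H_W(U_a+\beta_{a+\sigma}d_{a+\sigma}\mid U_{<a})-H_W(U_a\mid U_{<a})\big].$$
The law of $(U,W)$ does not depend on $\sigma$, while $d_{a+\sigma}$ runs through all the steps of the block. By Lemma \ref{lem:step}, the $a$th term of the sum is at least $\frac12\Delta(U_a\mid W,U_{<a})^2$.
\end{proof}

We now assemble the blocks. Put $m=\lceil161t/L\rceil$, so that $161t\le mL\le162t$ and $m\le t/20$. Let $S_0$ consist of the last $k-(B-m)L$ coordinates of $[n]$. This number lies between $0$ and $k$, so $S_0$ is disjoint from the blocks.

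\begin{definition}[Designs]
Let $M$ be a set of blocks. The random \emph{design} $\mathcal D_M$ consists of independent labels for all $B$ blocks, where the blocks in $M$ are mixed and the others are plain. Its forms are the forms carried by the blocks, together with the coordinates in $S_0$.

Let $X\in C$ be uniform and independent of the labels and the bits. Let $Y^\chi$ consist of $X_{S_0}$ and the $\chi$-observations of $X$ on all blocks, and put $h(M)=H(Y^1\mid\mathcal D_M)$. For a block $b$, let $W_b$ consist of the labels of all other blocks and the part of $Y^1$ outside $b$. We write $U_{b,a}$ for the value of $\partial X^-_a$ in block $b$.
\end{definition}

The design has $k+mL$ forms on average, so
\begin{equation}\label{eq:hupper}
h(M)\le(k+162t)\log q\qquad\text{for every }M.
\end{equation}

\begin{lemma}\label{lem:rank}
Let $E$ be a set of $m$ blocks disjoint from $M$. The forms of $\mathcal D_M$ outside the blocks of $E$, viewed as linear forms on $C$, have expected rank at least $k-2t$.
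\end{lemma}
\begin{proof}
The expected rank, multiplied by $\log q$, is the entropy of the clean values of these forms at $X$, given the labels. By the chain rule and the first inequality of Lemma \ref{lem:local}, this entropy does not decrease when a plain block is made mixed. We may therefore assume that $M=\emptyset$.

The forms are then $N$ distinct coordinates in $[K+1,n]$, where $\E N=k$ and
$$\mathrm{Var}\,N=3L^2(B-m)\le t^2/3.$$
Here we used $L^2\le t$ and $B\le t/9$. By Lemma \ref{lem:nearMDS}, the expected rank is at least
$$k-\E|N-k|-t-3\ge k-t/\sqrt3-t-3\ge k-2t.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:stop}
There are disjoint sets of blocks $M$ and $E$, with $|E|=m$, such that under the design $\mathcal D_M$ every $b\in E$ satisfies
$$\sum_{a=0}^{L-1}\Delta(U_{b,a}\mid W_b,U_{b,<a})\le\frac L4.$$
\end{lemma}
\begin{proof}
Choose $M$ to maximize $h(M)-|M|L/256$. Lemma \ref{lem:rank} gives $h(\emptyset)\ge(k-2t)\log q$. Together with \eqref{eq:hupper}, this yields
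$$|M|\le\frac{256\cdot164\,t\log q}{L}<\frac t{20}.$$
Hence at least $t/20\ge m$ blocks lie outside $M$. Let $E$ consist of any $m$ of them, and let $b\in E$. The law of $(X,W_b)$ does not depend on whether $b$ is plain or mixed. So the chain rule, Lemma \ref{lem:local} and the choice of $M$ give
$$\frac1{16}\sum_a\Delta(U_{b,a}\mid W_b,U_{b,<a})^2\le h(M\cup\{b\})-h(M)\le\frac L{256}.$$
The claim follows by Cauchy--Schwarz.
\end{proof}

It remains to convert near-uniformity into matches.

\begin{theorem}\label{thm:main}
Let $C$ be a linear $[n,k]_q$ code, and let $\kappa=\min\{k,n-2k\}$. If $\kappa\ge(10^6\log q)^3$, then
$$\LCS(C)>2k+\frac{\kappa}{10^6\log q}.$$
\end{theorem}
\begin{proof}
It suffices to contradict \eqref{eq:assume}, since $t+1>\kappa/L\ge\kappa/(10^6\log q)$. Take $M$ and $E$ from Lemma \ref{lem:stop}.

\emph{Choosing the equations.} Given an outcome $\mathcal D$ of the design, let $\mathcal B$ be a maximal subfamily of the forms outside $E$ that is linearly independent on $C$. We select it by a rule that ignores the colors. Let $\mathcal E$ consist of the $L$ forms $\partial x^-_a$ from each open block of $E$. List $\mathcal B$ first and then $\mathcal E$, block by block and in increasing order of $a$.

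Let $Z^\chi$ be the vector of values of these forms read off from $Y^\chi$, including the added steps. For fixed $\mathcal D$, put
$$\eta^\chi(\mathcal D)=\sum_i\Delta(Z^\chi_i\mid Z^\chi_{<i}).$$
The part of $Z^\chi$ indexed by $\mathcal B$ is exactly uniform, because the forms in $\mathcal B$ are independent and the bits are independent of $X$. These indices contribute nothing to $\eta^\chi(\mathcal D)$.

A block $b\in E$ is open with probability $1/4$, independently of $(X,W_b)$. When it is open, the design and the entries of $Z^1$ that precede $U_{b,a}$ are functions of $(W_b,U_{b,<a})$. Lemma \ref{lem:stop} therefore gives
$$\E\,\eta^1(\mathcal D)\le m\cdot\frac14\cdot\frac L4=\frac{mL}{16}.$$
Exchanging the two colors preserves the law of the design, so the same bound holds for $\eta^2$. Also $\E|\mathcal E|=mL/4$, and $\E|\mathcal B|\ge k-2t$ by Lemma \ref{lem:rank}. We may thus fix a design $\mathcal D$ with
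\begin{equation}\label{eq:count}
|\mathcal B|+|\mathcal E|-\eta^1(\mathcal D)-\eta^2(\mathcal D)\ge k-2t+\frac{mL}{8}\ge k+18t.
\end{equation}

\emph{Solving the equations.} Define a target vector $\tau$, indexed by $\mathcal B\cup\mathcal E$, as follows. A form $x_i-x_j$ with $i<j$ has target $u_j$. All other forms are single coordinates. If $S$ is the set of such coordinates of $\mathcal B$ in one block, or in $S_0$, then their targets are the entries of $\Phi_S(u)$.

Apply Lemma \ref{lem:coupling} to $Z^1$, $Z^2$ and $\tau$. By \eqref{eq:count}, we obtain possible values $z^1,z^2$ whose sum agrees with $\tau$ on at least $k+18t$ forms, including all of $\mathcal B$. Call these forms \emph{satisfied}. Let $c^1,c^2\in C$ be codewords that produce $z^1,z^2$ for suitable bits, and put $c=c^1+c^2$.

A form of type 3 receives a step in just one of the two observations, the one given by the color of its block. So a satisfied form $x_i-x_{i+1}$ of type 3 gives
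$$c_i-c_{i+1}+\beta(u_i+u_{i+1})=u_{i+1}\qquad\text{for some }\beta\in\{0,1\}.$$
Every other satisfied form takes its target value at $c$.

\emph{Counting the matches.} On a block of type 1 or 2, or a block of $E$, each satisfied form $x_i-x_j$ gives the match $(i,j)$, and these matches are increasing. On a block of type 3, each satisfied form gives a match within its own pair of adjacent coordinates, by Lemma \ref{lem:matches}. On every other block, and on $S_0$, the same lemma gives an increasing family with at most one match fewer than the number of satisfied forms. Finally, $u$ vanishes on $[k-16t]$, which gives $k-16t$ further matches.

These families lie in disjoint intervals. Hence
$$\LCS(c,c+u)\ge(k+18t)-(B+1)+(k-16t)>2k+t.$$
Since $u\neq0$, this contradicts \eqref{eq:assume}.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $1\le k<n/2$, $\kappa=\min\{k,n-2k\}$ and $0\le s\le n-2k$. If a linear $[n,k]_q$ code corrects $n-2k+1-s$ insdel errors, then
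$$\log q\ge10^{-6}\min\Big\{\frac{\kappa}{s+1},\ \kappa^{1/3}\Big\}.$$
In particular, at a fixed rate in $(0,1/2)$, gap $\varepsilon\ge n^{-1/3}$ requires $q\ge2^{\Omega(1/\varepsilon)}$, and meeting the half-Singleton bound requires $q\ge2^{\Omega(n^{1/3})}$.
\end{corollary}
\begin{proof}
We have $\LCS(C)\le2k-2+s$. If $\log q\le10^{-6}\kappa^{1/3}$, then Theorem \ref{thm:main} gives $s>\kappa/(10^6\log q)$.
\end{proof}

Let $R_q(\delta)$ be the supremum of the limiting rates of sequences of linear codes over $\F_q$ whose lengths $n$ tend to infinity and which correct $\lfloor\delta n\rfloor$ insdel errors.

\begin{corollary}\label{cor:rate}
For every prime power $q$ and every $\delta\in(0,1)$,
$$R_q(\delta)\le\frac{1-\delta}{2}-\frac{\delta(1-\delta)}{10^7\log q}.$$
\end{corollary}
\begin{proof}
Consider such a sequence with limiting rate $R$. The bound is clear if $R\le(1-\delta)/4$. Otherwise, since the half-Singleton bound gives $1-2R\ge\delta$, the ratio $\kappa/n$ tends to $\min\{R,1-2R\}\ge\delta(1-\delta)/4$. Theorem \ref{thm:main} then gives $1-\delta\ge2R+\delta(1-\delta)/(4\cdot10^6\log q)$.
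\end{proof}

\section{Matching the bound with specific families of codes}
We now show that any code with large Hamming distance comes within $O(1/\log q)$ of the corresponding insdel guarantee once its coordinates are scaled at random. We then specialize to RS and AG codes.

\begin{theorem}\label{thm:scaling}
Let $C\subseteq\F_q^n$ be a linear code whose nonzero codewords have fewer than $K$ zeros. Let $s\ge0$ and $\ell=2K+s\le n$. For uniform $v\in(\F_q^*)^n$,
$$\Pr[\LCS(v*C)\ge\ell]\le2e^{3n/\sqrt q}\binom n\ell^2\binom ns q^{-s}.$$
\end{theorem}
\begin{proof}
Fix increasing sequences $I,J\in[n]^\ell$. We bound the probability that some distinct $c,c'\in C$ satisfy
\begin{equation}\label{eq:scaled}
v_{I_x}c_{I_x}=v_{J_x}c'_{J_x}\qquad\text{for all }x\in[\ell].
\end{equation}
Let $A=\{x\mid I_x=J_x\}$ and $a=|A|$. For \eqref{eq:scaled} to be possible, $c-c'$ must vanish on $I_A=\{I_x\mid x\in A\}$, so $a<K$. Moreover, for $x\notin A$ the symbols $c_{I_x}$ and $c'_{J_x}$ must be both zero or both nonzero. Let $O$ be the set of $x\notin A$ for which both are zero, and let $b=|O|$. Since $c$ and $c'$ are not both zero, $b<K$. Put $j=2K-a-b>0$.

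There remain $\ell-a-b=s+j$ equations. As in \cite{VHT}, we expose them in order. Equation $x$ involves the fresh multiplier with index $\max\{I_x,J_x\}$, and exactly one value of this multiplier satisfies it. So a given pair $(c,c')$ satisfies \eqref{eq:scaled} with probability
$$(q-1)^{-s-j}\le e^{n/(q-1)}q^{-s-j}.$$

We next bound the number $N_O$ of such pairs with a given set $O$. At most $q^{\max\{K-r,0\}}$ codewords take prescribed values on $r$ given coordinates. First choose $c$, which vanishes on $I_O$, and then $c'$, which is prescribed on the $a+b$ coordinates of $J_A\cup J_O$. This gives
$$N_O\le q^{\max\{j-b,\,K-b\}}.$$
Alternatively, let $w=|I_O\cap J_O|$. First choose $c-c'$, which is nonzero and has $a+w$ prescribed zeros, so that $a+w<K$. Then choose $c$, which is prescribed on the $2b-w$ coordinates of $I_O\cup J_O$. This gives
$$N_O\le q^{\max\{j-b,\,K-a-w\}}.$$
Since $\min\{K-a,K-b\}\le j/2$, the two bounds together yield $N_O\le q^j(q^{-b}+q^{-j/2})$.

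For a given $j$ there are at most $\binom n{s+j}\le\binom ns\binom nj$ sets $O$. Hence
$$\sum_O\big(q^{-b}+q^{-j/2}\big)\le(1+q^{-1})^n+\binom ns(1+q^{-1/2})^n\le2\binom nse^{n/\sqrt q}.$$
Using $1/(q-1)\le2/\sqrt q$ and summing over the $\binom n\ell^2$ choices of $(I,J)$ completes the proof.
\end{proof}

\subsection{Generalized Reed--Solomon codes}
For RS codes we may take $K=k$, with no condition on the field beyond $q\ge n$.

\begin{corollary}\label{cor:GRS}
Let $C$ be any $[n,k]_q$ RS code. With probability $1-2^{-\Omega(n)}$, the generalized RS code $v*C$ satisfies $\LCS(v*C)<2k+7n/\log q$.
\end{corollary}
\begin{proof}
Take $s=\lceil7n/\log q\rceil$. There is nothing to prove if $2k+s>n$. Otherwise, the bound in Theorem \ref{thm:scaling} is at most $2e^{3n/\sqrt2}\,2^{3n-7n}=2^{-\Omega(n)}$.
\end{proof}

By Theorem \ref{thm:main}, at a fixed rate in $(0,1/2)$ this is optimal among all linear codes, up to the constant $7$, throughout the range $n\le q\le2^{o(n^{1/3})}$.

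\subsection{Algebraic geometry codes}
\begin{corollary}\label{cor:AG}
Fix $\delta\in(0,1)$. In each of the following cases, there are AG codes $C$ of the stated length and rate such that $v*C$ corrects $\lfloor\delta n\rfloor$ insdel errors with probability $1-2^{-\Omega(n)}$, for any fixed order of the evaluation points.
\begin{enumerate}
\item For every $\eta>0$, every sufficiently large square $q=p^2$, and $n=(p-1)p^i$ with $i$ large, the rate is at least
$$\frac{1-\delta}{2}-\frac{H_2(\delta)+\eta}{\log q}.$$
\item For every prime power $q$ and every sufficiently large $n$, the rate is at least
$$\frac{1-\delta}{2}-\frac{A_0}{\log q},$$
provided this number is positive. Here $A_0$ is an absolute constant.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $\theta\in(0,1)$ satisfies
\begin{equation}\label{eq:theta}
\theta\log q>2H_2(\delta)+H_2(\theta)+5/\sqrt q.
\end{equation}
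Given a curve of genus $g$ with at least $n$ rational points, put
$$\ell=n-\lfloor\delta n\rfloor,\qquad K=\lfloor(\ell-\theta n)/2\rfloor,\qquad k=K-g.$$
The code $C_{\mathcal L(G)}$ of Section \ref{sec:AGprelim} satisfies the hypothesis of Theorem \ref{thm:scaling}, with $s=\ell-2K=\theta n+O(1)$. By \eqref{eq:theta}, the probability that $\LCS(v*C)\ge\ell$ is $2^{-\Omega(n)}$. The rate is at least
$$\frac{1-\delta}{2}-\frac\theta2-\frac{g+1}{n}.$$

For the first case, take $\theta=(2H_2(\delta)+\eta)/\log q$ and the Garcia--Stichtenoth tower. When $q$ is large, \eqref{eq:theta} holds and $g/n\le1/(\sqrt q-1)<\eta/(2\log q)$.

For the second case, take $A_0=4+1/\gamma$, $\theta=7/\log q$, and a curve from \cite{EHKPWZ} of genus $g=\lceil n/(\gamma\log q)\rceil$. Positivity of the stated rate ensures that $\theta<1$, and \eqref{eq:theta} holds because $3+5/\sqrt2<7$.
\end{proof}

Corollaries \ref{cor:rate} and \ref{cor:AG} together determine the optimal field size up to the constant in the exponent.

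\begin{corollary}\label{cor:tight}
Fix $\delta\in(0,1)$, and let $q(\varepsilon)$ be the least prime power $q$ with $R_q(\delta)\ge(1-\delta-\varepsilon)/2$. As $\varepsilon\to0$,
$$\frac{\delta(1-\delta)}{5\cdot10^6\,\varepsilon}\ \le\ \log q(\varepsilon)\ \le\ \frac{2H_2(\delta)+o(1)}{\varepsilon},$$
and the upper bound is attained by AG codes.
\end{corollary}
\begin{proof}
The lower bound is Corollary \ref{cor:rate}. For the upper bound, fix $\eta>0$ and apply the first case of Corollary \ref{cor:AG} to the least power $q$ of $4$ with $\log q\ge2(H_2(\delta)+\eta)/\varepsilon$.
\end{proof}

\section{Conclusions and future work}
For a fixed fraction of insdel errors, the least field size at which linear codes come within $\varepsilon$ of the half-Singleton bound is $2^{\Theta(1/\varepsilon)}$. AG codes achieve this size. In contrast with the Hamming metric, neither they nor any other linear codes can improve on random linear codes by more than a constant factor in the exponent.

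Two quantitative questions remain. First, we have not determined that constant. Our lower and upper bounds are proportional to $\delta(1-\delta)$ and $H_2(\delta)$ respectively, so their ratio grows logarithmically as $\delta$ tends to $0$ or $1$. Second, for codes of constant rate that meet the half-Singleton bound exactly, the least field size lies between our $2^{\Omega(n^{1/3})}$ and the $2^{O(n)}$ of \cite{CST}. The cube root comes from the fluctuation in the number of open blocks in Lemma \ref{lem:rank}. We expect the upper bound to be the truth.

Finally, the codes of Corollary \ref{cor:AG} are randomized. We do not know how to choose their multipliers explicitly, or how to decode them efficiently.

\begin{thebibliography}{99}

\bibitem{Lev} V.~I. Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol.~10, pp.~707--710, 1966.

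\bibitem{HS} B.~Haeupler and A.~Shahrasbi, ``Synchronization strings: Codes for insertions and deletions approaching the Singleton bound,'' \emph{J. ACM}, vol.~68, no.~5, 2021.

\bibitem{AFC} K.~A.~S. Abdel-Ghaffar, H.~C. Ferreira, and L.~Cheng, ``On linear and cyclic codes for correcting deletions,'' in \emph{Proc. IEEE ISIT}, 2007.

\bibitem{CGHL} K.~Cheng, V.~Guruswami, B.~Haeupler, and X.~Li, ``Efficient linear and affine codes for correcting insertions/deletions,'' \emph{SIAM J. Discrete Math.}, vol.~37, 2023. arXiv:2007.09075.

\bibitem{CST} R.~Con, A.~Shpilka, and I.~Tamo, ``Reed Solomon codes against adversarial insertions and deletions,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023. arXiv:2107.05699.

\bibitem{CGLZ} R.~Con, Z.~Guo, R.~Li, and Z.~Zhang, ``Random Reed--Solomon codes achieve the half-Singleton bound for insertions and deletions over linear-sized alphabets,'' arXiv:2407.07299, 2024.

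\bibitem{VHT} N.~Verma, C.~Hollanti, and R.~Tajeddine, ``Algebraic geometry codes approach the half-Singleton bound with constant field size,'' arXiv:2609.05017, 2026.

\bibitem{VHT2} N.~Verma, C.~Hollanti, and R.~Tajeddine, ``A generalized half-Singleton bound for list decoding of insertion/deletion errors,'' arXiv:2610.23270, 2026.

\bibitem{TVZ} M.~A. Tsfasman, S.~G. Vl\u{a}du\c{t}, and T.~Zink, ``Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound,'' \emph{Math. Nachr.}, vol.~109, pp.~21--28, 1982.

\bibitem{ZSZG} Y.~Zhang, Y.~Sun, X.~Zhang, and G.~Ge, ``Random Reed--Solomon codes correcting permutations, insertions, and deletions over polynomial-size alphabets,'' arXiv:2606.22344, 2026.

\bibitem{LTZ} H.~Liu, C.~Tang, and Z.~Zhou, ``The insertion-deletion distance of linear codes under random coordinate permutations,'' arXiv:2611.32240, 2026.

\bibitem{TS} D.~Tonien and R.~Safavi-Naini, ``Construction of deletion correcting codes using generalized Reed--Solomon codes and their subcodes,'' \emph{Des. Codes Cryptogr.}, vol.~42, 2007.

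\bibitem{AGL} O.~Alrabiah, V.~Guruswami, and R.~Li, ``AG codes have no list-decoding friends: Approaching the generalized Singleton bound requires exponential alphabets,'' in \emph{Proc. ACM--SIAM SODA}, 2024.

\bibitem{Ari} E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~3051--3073, 2009.

\bibitem{MMU} C.~M\'easson, A.~Montanari, and R.~Urbanke, ``Maxwell construction: The hidden bridge between iterative and maximum a posteriori decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{Tao} T.~Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' \emph{Combin. Probab. Comput.}, vol.~19, pp.~603--639, 2010.

\bibitem{Mar} K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, pp.~445--446, 1986.

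\bibitem{Sti} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed. Springer, 2009.

\bibitem{GS} A.~Garcia and H.~Stichtenoth, ``On the asymptotic behaviour of some towers of function fields over finite fields,'' \emph{J. Number Theory}, vol.~61, pp.~248--273, 1996.

\bibitem{EHKPWZ} N.~D. Elkies, E.~W. Howe, A.~Kresch, B.~Poonen, J.~L. Wetherell, and M.~E. Zieve, ``Curves of every genus with many points, II: Asymptotically good families,'' \emph{Duke Math. J.}, vol.~122, 2004. arXiv:math/0208060.

\end{thebibliography}

\end{document}
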